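\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\pr}{{\sf pr}}
\newcommand{\varx}{{\bf x}}
\newcommand{\vary}{{\bf y}}
\newcommand{\cV}{\mathcal{V}}

\title{Polynomially Superlinear Lower Bounds for Planar Arithmetic Circuits Computing Bilinear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An arithmetic circuit is {\em planar} if it can be drawn without crossings. Ramya and Shastri proved that planar circuits, and hence formulas, need size $\Omega(n\log n)$ to compute certain explicit bilinear forms on $2n$ variables. For every $\epsilon>0$, we give explicit bilinear forms that need planar circuits of size $\Omega(n^{8/7-\epsilon})$ and formulas of size $\Omega(n^{4/3-\epsilon})$. Their coefficients are powers of one element of polynomial degree over the prime field, such as a root of unity of polynomial order. The formula bound exceeds the known bound of about $n^{1.207}$ even for depth-two linear circuits. Over every field, including $\mathbb{Q}$ and $\F_2$, we obtain the planar bound $\Omega(n^{1.098})$. These lower bounds use the recent Euclidean pricing theorem for tensors.

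We also show that some totally regular matrices have bilinear forms of planar complexity $O(n\log n)$. So the bound of Ramya and Shastri is optimal under their hypothesis.
\end{abstract}

\section{Introduction}

{\em Arithmetic circuits} build polynomials from variables and constants by additions and multiplications. For four decades, the strongest size lower bound for an explicit $n$-variate polynomial of polynomial degree was the $\Omega(n\log n)$ bound of Baur and Strassen \cite{BS83}. In November 2026, Anthropic and OpenAI announced superpolynomial lower bounds (see \cite{Raz26} for an account). Those bounds concern polynomials of growing degree, and much less is known in degree two.

{\em Bilinear forms} are the polynomials $\vary^TM\varx$ with $M\in\F^{n\times n}$. Each of them has a formula of size $O(n^2)$, and a generic one needs circuits of that size. For explicit forms, the best bound we know of for general circuits is $\Omega(n\sqrt{\log n})$ \cite[Corollary 5.14]{Tom26}. It rests on the Euclidean pricing theorem of OpenAI \cite{OAI26}.

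{\em Bilinear formulas}, studied by Nisan and Wigderson \cite{NW95}, are sums of products of two linear forms. They are equivalent to depth-two linear circuits for $M$. Superconcentrator arguments give the bound $\Omega(n\log^2n/\log\log n)$ in this model \cite{RT00}. The pricing theorem raises it to $n^{(1+\sqrt2)/2}\approx n^{1.207}$ for Walsh--Hadamard and related matrices. See Tomar \cite[Theorem A]{Tom26}, who credits the Walsh--Hadamard case to an earlier research note, and Ye \cite{Ye26}.

{\em Planar circuits} include all formulas. They may have any depth, reuse intermediate values and read each variable many times. Ramya and Shastri \cite{RS25} proved that a planar circuit for $\vary^TM\varx$ has size $\Omega(n\log n)$ whenever $M$ is {\em totally regular}, that is, has no singular square submatrix. As far as we know, this has remained the best bound for an explicit bilinear form, both for planar circuits and for general formulas. They asked for a bound of the form $n^{1+\Omega(1)}$, for a bound over finite fields, for an explicit separation of planar from general circuits, and for a totally regular matrix meeting their bound. We answer all four questions with bilinear forms.

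\subsection{Our results}

Fix an integer $q\ge2$ and let $n=q^m$. Write $i_0,\ldots,i_{m-1}$ for the base-$q$ digits of $i\in\{0,\ldots,n-1\}$. For $\tau\in\F$, define the $n\times n$ matrix $M(\tau)$ by
\begin{equation}\label{eq:matrix}
M(\tau)_{ij}=\tau^{E(i,j)},\qquad E(i,j)=\sum_{h=0}^{m-1}(q^2+1)^{q^2h+qi_h+j_h}.
\end{equation}
Every exponent is smaller than
\[
K=(q^2+1)^{q^2m}=n^{O(q^2)}.
\]
The {\em degree} of $\tau$ is its degree over the prime field of $\F$, which is infinite if $\tau$ is transcendental. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is a constant $q$ such that the following holds. Let $\F$ be any field and let $\tau\in\F$ have degree at least $K$. Then every planar circuit computing $\vary^TM(\tau)\varx$ has size $\Omega(n^{8/7-\epsilon})$, and every formula computing it has size $\Omega(n^{4/3-\epsilon})$.
\end{theorem}

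Over $\mathbb{C}$ we may take a primitive $p$-th root of unity for a prime $K<p\le2K$, and over $\mathbb{R}$ we may take $2^{1/K}$. In a fixed characteristic $p$, we may take the indeterminate of $\F_p(z)$, or a generator of the extension $\F_{p^K}/\F_p$, constructed as in \cite{Sho90}. In each case the whole matrix can be written out in time $n^{O(1)}$, with every entry given as a dense coefficient vector in the powers of $\tau$. The circuits may use arbitrary constants from $\F$ or from any extension of it.

Fields such as $\mathbb{Q}$ and $\F_2$ have no elements of large degree. For them we obtain a smaller polynomial gain.

\begin{theorem}\label{thm:allfields}
Let $G\in\F^{2\times2}$ be invertible with no zero entry, let $M=G^{\otimes m}$ and let $n=2^m$. Then every planar circuit computing $\vary^TM\varx$ has size
\[
\Omega\big(n^{3(\sqrt3-1)/2}/\log n\big)=\Omega(n^{1.098}),
\]
and every formula computing it has size $\Omega(n^{(1+\sqrt2)/2}/\log n)$. Over $\F_2$, the only field with no such $G$, the same bounds hold for an explicit matrix of order $2n$.
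\end{theorem}

In particular, this covers the Walsh--Hadamard matrix over $\mathbb{Q}$. Both theorems carry over to neighbouring models.

\begin{corollary}\label{cor:models}
\begin{enumerate}
\item The planar bounds of Theorems \ref{thm:main} and \ref{thm:allfields} hold for planar algebraic branching programs.
\item Depth-two linear circuits for the matrices of Theorem \ref{thm:main} need $\Omega(n^{4/3-\epsilon})$ wires.
\item The forms of both theorems have circuits of size $O(n\log n)$. Thus, over every field, an explicit bilinear form separates circuits from planar circuits by a polynomial factor.
\end{enumerate}
\end{corollary}

Total regularity alone cannot give any improvement.

\begin{theorem}\label{thm:tight}
Over every infinite field and for every $n\geq 2$, there is a totally regular $n\times n$ matrix $M$ such that $\vary^TM\varx$ has a planar circuit of size $O(n\log n)$.
\end{theorem}

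The proof of Theorem \ref{thm:main} goes as follows. Recursive separators turn a small planar circuit into a decomposition of $M(\tau)$ into blocks of small support and low rank. Field automorphisms then give decompositions of $K$ conjugate matrices, all with the {\em same} supports. We pack the conjugates into one tensor placed on the corners of a trapezoid. Since the supports agree, the index of the conjugate is needed only along the base. We show that this tensor costs nearly as much as bringing the row and column indices to a common point of the base. A single matrix can be evaluated more cheaply at an interior point, and this difference is the source of the larger exponents.

\paragraph*{Related work and the results we use.}
Planar Boolean circuits were studied by Tur\'an \cite{Tur95} and Gr\"oger \cite{Gro91}, who proved the single-output bounds $\Omega(n\log n)$ and $\Omega(n\log^2n)$, respectively. Our use of separators is a form of nested dissection \cite{LRT79}. The idea of pricing a matrix by putting two copies of each index on a rectangle comes from a companion preprint to \cite{OAI26}; see \cite[Section 1.4]{Tom26}. Conjugation of coefficients is a classical tool \cite{HS80}. Earlier polynomial gains for bounded-depth linear circuits from large field extensions \cite{SS97,KV21} use extensions of degree $\exp(n^{\Omega(1)})$.

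Our lower bounds depend on the pricing theorem (Theorem \ref{thm:price}), which we cite and do not reprove. It comes from a recent preprint. Raz \cite{Raz26} uses it as a theorem, while Tomar \cite{Tom26} states his results as conditional on that preprint. Theorem \ref{thm:allfields} also uses a price computed in \cite{Tom26}. Theorem \ref{thm:tight} uses neither result.

\section{Preliminaries}

Logarithms are to base two, and $|AB|$ is the distance between points $A,B\in\mathbb{R}^2$.

\begin{defn}[Circuits and formulas]
An {\em arithmetic circuit} is a directed acyclic graph whose vertices, or gates, have in-degree zero or two. The former are leaves, labelled by variables or constants, and the latter are sums or products. Edges may carry scalars. The {\em size} is the number of gates. The circuit is {\em planar} if its underlying graph is planar, and is a {\em formula} if that graph is a tree.
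\end{defn}

Allowing unbounded fan-in changes planar size and formula size by only a constant factor \cite[Section 2.1]{RS25}.

\begin{defn}[Separable graphs]
A graph is {\em $(\beta,c)$-separable} if every set $U$ of at least two vertices has a partition $(U_1,C,U_2)$ with $|U_1|,|U_2|\le2|U|/3$, with $|C|\le c|U|^\beta$, and with no edge between $U_1$ and $U_2$.
\end{defn}

Planar graphs are $(1/2,2\sqrt2)$-separable \cite{LT79}, and forests are $(0,1)$-separable.

\begin{defn}[Blocks]
An {\em $(r,k)$-block} is a matrix of rank at most $k$ with at most $r$ nonzero rows and at most $r$ nonzero columns.
\end{defn}

\subsection{A decomposition lemma for planar circuits}

The next lemma is the only place where the lower bounds use the structure of the circuit.

\begin{lemma}\label{lem:blocks}
Suppose that $\vary^TM\varx$ has a circuit of size $s$ whose graph is $(\beta,c)$-separable. Then $M=\sum_lM_l$, where $M_l$ is an $(r_l,4cr_l^\beta)$-block and $\sum_lr_l=O(s\log s)$.
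\end{lemma}

\begin{proof}
For a gate $v$, let $f_v^x$, $f_v^y$ and $f_v^{xy}$ be the parts of its polynomial of bidegree $(1,0)$, $(0,1)$ and $(1,1)$ in $(\varx,\vary)$. If $v$ has children $u_1,u_2$, there are scalars $\lambda_{v,1},\lambda_{v,2},\gamma_v$ such that
\begin{align*}
f_v^x&=\lambda_{v,1}f_{u_1}^x+\lambda_{v,2}f_{u_2}^x,\qquad
f_v^y=\lambda_{v,1}f_{u_1}^y+\lambda_{v,2}f_{u_2}^y,\\
f_v^{xy}&=\lambda_{v,1}f_{u_1}^{xy}+\lambda_{v,2}f_{u_2}^{xy}
+\gamma_v\big(f_{u_1}^xf_{u_2}^y+f_{u_2}^xf_{u_1}^y\big).
\end{align*}
At a sum gate, the $\lambda$'s are the edge scalars and $\gamma_v=0$. At a product gate, $\gamma_v$ is the product of the edge scalars, and $\lambda_{v,a}$ is $\gamma_v$ times the constant term at $u_{3-a}$. Leaves have no bilinear part. Unrolling the last recurrence therefore gives scalars $\nu_v$ with
\[
\vary^TM\varx=\sum_v\nu_v\big(f_{u_1}^xf_{u_2}^y+f_{u_2}^xf_{u_1}^y\big).
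\]

Build a weighted acyclic graph with four nodes $v^\uparrow,v^\downarrow,v^1,v^2$ over each gate $v$. For each non-leaf $v$ and $a\in\{1,2\}$, add
\begin{itemize}
\item arcs $u_a^\uparrow\to v^\uparrow$ and $v^\downarrow\to u_a^\downarrow$, both of weight $\lambda_{v,a}$;
\item an arc $u_a^\uparrow\to v^a$ of weight $\nu_v$ and an arc $v^a\to u_{3-a}^\downarrow$ of weight $1$.
\end{itemize}
Every arc lies over an edge of the circuit. Let the weight of a path be the product of its arc weights. By the identities above, $M_{ij}$ is the total weight of the paths that start at the $\uparrow$-node of a leaf labelled $x_j$ and end at the $\downarrow$-node of a leaf labelled $y_i$.

For a set $U$ of gates, define $M[U]$ in the same way, using only paths that lie over $U$. It has at most $|U|$ nonzero rows and columns, and it is zero if $|U|\le1$. For larger $U$, take a partition $(U_1,C,U_2)$ as in the definition of separability. A path over $U$ that avoids $C$ lies over $U_1$ or over $U_2$. Group the other paths by their first node over $C$. Within a group, the parts before and after that node are chosen independently, so the group contributes a matrix of rank at most one. Hence $M[U]-M[U_1]-M[U_2]$ is a $(|U|,4|C|)$-block.

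Start from the set of all gates and recurse on $U_1$ and $U_2$. There are $O(\log s)$ levels, and the sets on each level are disjoint.
\end{proof}

\subsection{Prices of tensors in the plane}

\begin{defn}[Placed tensors]
A {\em placed tensor} is a tensor each of whose factors, or {\em legs}, is assigned a point of $\mathbb{R}^2$, called its {\em site}. We write $T'\le T$ if $T'$ is obtained from $T$ by applying, at each site, a linear map to the tensor product of all the legs there. An unoccupied point is regarded as carrying the space $\F$.
\end{defn}

These local maps can merge or contract legs at a common site, and can create any tensor at a single site. For a finite set $S\subset\mathbb{R}^2$, let $\delta(S)$ be half the perimeter of its convex hull, with $\delta(\{A,B\})=|AB|$. Let $\Delta_S(k)=\sum_{a=1}^ke_a\otimes\cdots\otimes e_a$, with one leg at each point of $S$. When $|S|=2$ we call this a {\em wire} of dimension $k$.

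The pricing theorem supplies compatible points of Strassen's asymptotic spectrum, one for each finite set of sites. We need only the following consequences in the plane, for which we follow the account in \cite[Section 4]{Raz26}.

\begin{theorem}[OpenAI {\cite[Theorem 1.1]{OAI26}}]\label{thm:price}
Over every field there is a function $\pr$ on placed tensors, real-valued except that $\pr(0)=-\infty$, with the following properties.
\begin{enumerate}
\item[\rm(P1)] $\pr(T\otimes T')=\pr(T)+\pr(T')$.
\item[\rm(P2)] If $T'\le T$, then $\pr(T')\le\pr(T)$.
\item[\rm(P3)] $\pr(\Delta_S(k))=\delta(S)\log k$.
\item[\rm(P4)] If the tensors $T_l$ have the same format and placement, with all sites in a finite set $S$ of at least two points, then
\[
2^{\pr(\sum_lT_l)/\delta(S)}\le\sum_l2^{\pr(T_l)/\delta(S)}.
\]
\end{enumerate}
\end{theorem}

We view a linear map as a tensor with an input leg and an output leg. A map of rank $k$ has the same price as a wire of dimension $k$. We can {\em carry} a leg of dimension $k$ from $A$ to $B$ by contracting it with a wire. This raises the price by at most $|AB|\log k$.

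\section{Lower bounds for bilinear forms}

A circuit over $\F$ is also a circuit over the algebraic closure of $\F$. We therefore assume in the proofs of this section that $\F$ is algebraically closed.

\subsection{Lower Bounds for Planar Circuits and Formulas}

We begin by studying what happens to the price when a leg is replaced by a multiplication operator.

Let $R=\sum_{w\in W}R_w\otimes e_w$ be a nonzero tensor. Its last leg is {\em movable}, and its other legs have fixed sites. Let $N=|W|$ and introduce variables $t_w$ for $w\in W$. Let $\cV$ be the space of polynomials with all individual degrees less than $N$, and let $\cV^+$ be the space with all individual degrees at most $N$. Their dimensions are $N^N$ and $(N+1)^N$. Setting $d=\log\dim\cV$, we have
\begin{equation}\label{eq:dim}
\log\dim\cV^+\le d+2.
\end{equation}
Let $\mu_w:\cV\to\cV^+$ be multiplication by $t_w$, and define
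\[
\widetilde R=\sum_{w\in W}R_w\otimes\mu_w .
\]
This tensor is nonzero because the $\mu_w$ are linearly independent. Identify a real number $s$ with the point $(s,0)$. For $a\le b$, put
\begin{align*}
\phi(s)&=\pr(R\text{ with its movable leg at }s),\\
\psi(a,b)&=\pr(\widetilde R\text{ with its input leg at }a\text{ and its output leg at }b)-(b-a)d.
\end{align*}

\begin{lemma}\label{lem:commutator}
Let $a\le s\le b$. Let $S$ be a finite set of at least two points whose convex hull contains $[a,b]$ and the fixed sites of $R$, and let $\delta=\delta(S)$. Then
\begin{enumerate}
\item[\rm(i)] $\psi(a,b)\le\min\{\phi(a),\phi(b)\}+2\delta$;
\item[\rm(ii)] $\phi(s)\le\max\{\psi(a,s),\psi(s,b)\}+3\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $b-a\le\delta$. For (i), put the movable leg at one endpoint and apply the map $e_w\mapsto\mu_w$ there. Then carry the input leg to $a$, or the output leg to $b$, as required. By \eqref{eq:dim}, this costs at most $(b-a)d+2\delta$.

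For (ii), let $\partial_v$ be the formal derivative with respect to $t_v$. It maps each of $\cV$ and $\cV^+$ into itself. In every characteristic, $\partial_v\mu_w-\mu_w\partial_v$ is the inclusion $\iota:\cV\to\cV^+$ if $v=w$, and is zero otherwise. Hence $R\otimes\iota=T_1-T_2$, where
\[
T_1=\sum_{v,w}R_w\otimes e_v\otimes\partial_v\mu_w,\qquad
T_2=\sum_{v,w}R_w\otimes e_v\otimes\mu_w\partial_v .
\]
Place the leg $e_v$ at $s$, the input leg at $a$ and the output leg at $b$. Then $\pr(R\otimes\iota)=\phi(s)+(b-a)d$.

Write $\nabla f=\sum_ve_v\otimes\partial_vf$. To obtain $T_1$, take $\widetilde R$ with its input at $a$ and its output at $s$. Apply $\nabla$ to the output, and carry the resulting $\cV^+$-leg to $b$. This gives
\[
\pr(T_1)\le\psi(a,s)+(b-a)d+2\delta.
\]
To obtain $T_2$, take the identity map of $\cV$ as a wire from $a$ to $s$, and apply $\nabla$ at $s$. Feed the resulting $\cV$-leg into a copy of $\widetilde R$ with its input at $s$ and its output at $b$. This gives
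\[
\pr(T_2)\le\psi(s,b)+(b-a)d.
\]
By (P4), $\pr(T_1-T_2)\le\max\{\pr(T_1),\pr(T_2)\}+\delta$, which proves (ii).
\end{proof}

Convexity of prices in the placement is already known \cite[Proposition 3.3]{OAI26}. The case of a single moving leg follows quickly from Lemma \ref{lem:commutator}. We include its proof so that only (P1)--(P4) are needed.

\begin{lemma}\label{lem:convex}
For every nonzero $R$, the function $\phi$ is convex.
\end{lemma}

\begin{proof}
Let $a<s<b$. The two parts of Lemma \ref{lem:commutator} give
\begin{equation}\label{eq:quasi}
\phi(s)\le\max\{\phi(a),\phi(b)\}+5\delta .
\end{equation}
Choose $\theta$ so that $\phi(a)+\theta a=\phi(b)+\theta b$. Take the tensor product of $R^{\otimes k}$ with a wire of dimension $2^{\lfloor k|\theta|\rfloor}$. Fix one end of the wire at $a$ if $\theta\ge0$, and at $b$ otherwise. Merge its other end and the $k$ movable legs into a single movable leg.

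With this leg at $u\in[a,b]$, the price is $k(\phi(u)+\theta u+c)+O(1)$, where $c$ and the implied constant do not depend on $u$ or $k$. Apply \eqref{eq:quasi} to the new tensor, with the same $\delta$. Dividing by $k$ and letting $k\to\infty$ gives $\phi(s)+\theta s\le\phi(a)+\theta a$, as required.
\end{proof}

We now fix the geometry. Let $0\le\beta<1$, and set
\[
P=(-2,0),\quad Q=(2,0),\quad A=\big({-1-3\beta},\sqrt{8-8\beta^2}\big),\quad B=\big(1+3\beta,\sqrt{8-8\beta^2}\big).
\]
These points form a trapezoid with base $PQ$. With $O$ denoting the origin,
\[
|AP|=|BQ|=3-\beta,\qquad|AO|=|BO|=3+\beta,\qquad\delta(\{A,B,P,Q\})=6+2\beta\le8 .
\]
For the rest of this subsection, take $W=\{0,\ldots,q-1\}^2$ and
\[
R_{(\xi,\zeta)}=e_\xi^A\otimes e_\xi^P\otimes e_\zeta^Q\otimes e_\zeta^B ,
\]
where superscripts indicate sites.

\begin{lemma}\label{lem:gadget}
For this tensor $R$, we have $\psi(-2,2)\ge8\log q-105\sqrt{\log q}$.
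\end{lemma}

\begin{proof}
Put the movable leg at $Z=(s,0)$, where $|s|<2$. Then $R=\Delta_{\{A,P,Z\}}(q)\otimes\Delta_{\{B,Q,Z\}}(q)$, so
\[
\phi(s)=\Big(5-\beta+\frac{|AZ|+|BZ|}2\Big)\log q .
\]
The mean of $|AZ|^2$ and $|BZ|^2$ is $(3+\beta)^2+s^2$. Hence the mean of $|AZ|$ and $|BZ|$ is at most $3+\beta+s^2/6$, and
\[
\phi(0)=8\log q,\qquad\phi(s)\le(8+s^2/6)\log q .
\]

By Lemma \ref{lem:commutator}(ii), one of $\psi(-2,0)$ and $\psi(0,2)$ is at least $8\log q-24$. Let $f(u)=\psi(-2,u)$ in the first case and $f(u)=\psi(-u,2)$ in the second. In both cases $f(0)\ge8\log q-24$ and $f(2)=\psi(-2,2)$. Lemma \ref{lem:convex}, applied to $\widetilde R$ with its output or input leg as the movable leg, shows that $f$ is convex on $[-2,2]$.

Let $\eta=1/\sqrt{\log q}\le1$. Lemma \ref{lem:commutator}(i) gives $f(-\eta)\le8\log q+1/6+16$. By convexity,
\[
f(2)\ge f(0)+\frac2\eta\big(f(0)-f(-\eta)\big)\ge8\log q-24-81\sqrt{\log q}.
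\]
The lemma follows since $\log q\ge1$.
\end{proof}

We can now bound every decomposition of $M(\tau)$ into blocks.

\begin{theorem}\label{thm:blocks}
Let $0\le\beta<1$ and let $\tau$ have degree at least $K$. If $M(\tau)=\sum_lM_l$, where $M_l$ is an $(r_l,k_l)$-block, then
\[
\sum_l\big(r_l^{\,3-\beta}k_l^{\,2}\big)^{1/(3+\beta)}\ \ge\ n^{\frac4{3+\beta}-\frac{19}{\sqrt{\log q}}}.
\]
\end{theorem}

\begin{proof}
We may assume that each $M_l$ is nonzero and that $k_l$ is its rank.

There are automorphisms $\sigma_1,\ldots,\sigma_K$ of $\F$ for which the elements $\tau_g=\sigma_g(\tau)$ are distinct. Indeed, if $\tau$ is algebraic, it has at least $K$ distinct conjugates, because prime fields are perfect. If $\tau$ is transcendental, take $\tau_g=\tau^g$. In either case the embedding $\tau\mapsto\tau_g$ extends to an automorphism of the algebraically closed field $\F$. Define
\[
T=\sum_{g=1}^K\sum_{i,j}M(\tau_g)_{ij}\;e_i^A\otimes(e_i\otimes e_g)^P\otimes(e_j\otimes e_g)^Q\otimes e_j^B .
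\]

\begin{claim}\label{claim:lower}
$\pr(T)\ge4\log K+\big(8-113/\sqrt{\log q}\big)\log n$.
\end{claim}

\noindent{\it Proof of Claim \ref{claim:lower}}:
Place $\widetilde R$ with its input at $P$ and its output at $Q$. Give the $h$-th of $m$ copies the variables $t_{h,w}$, for $0\le h<m$. Then
\[
\widetilde R^{\otimes m}=\sum_{i,j}e_i^A\otimes e_i^P\otimes e_j^Q\otimes e_j^B\otimes\mu_{ij},
\]
where $\mu_{ij}:\cV^{\otimes m}\to(\cV^+)^{\otimes m}$ is multiplication by $\prod_ht_{h,(i_h,j_h)}$. The Kronecker substitution
\[
t_{h,(\xi,\zeta)}\mapsto z^{(q^2+1)^{q^2h+q\xi+\zeta}}
\]
identifies $(\cV^+)^{\otimes m}$ with the polynomials in $z$ of degree less than $K$. It turns $\mu_{ij}$ into multiplication by $z^{E(i,j)}$. Evaluation at $\tau_1,\ldots,\tau_K$ is thus an isomorphism ${\sf ev}:(\cV^+)^{\otimes m}\to\F^K$, and
\[
\mu_{ij}={\sf ev}^{-1}\circ{\rm diag}\big(M(\tau_1)_{ij},\ldots,M(\tau_K)_{ij}\big)\circ{\sf ev}|_{\cV^{\otimes m}} .
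\]
The two outer maps do not depend on $i$ or $j$, and can be applied at $Q$ and $P$, respectively. So $\widetilde R^{\otimes m}\le T$, which gives $\pr(T)\ge m(\psi(-2,2)+4d)$. By \eqref{eq:dim}, $md\ge\log K-2m$. Lemma \ref{lem:gadget} now yields
\[
\pr(T)\ge4\log K+m\big(8\log q-105\sqrt{\log q}-8\big).
\]
Since $m\log q=\log n$, the claim follows. \hfill$\square$

\medskip
Applying $\sigma_g$ entrywise gives $M(\tau_g)=\sum_l\sigma_g(M_l)$. Hence $T=\sum_lT_l$, where $T_l$ is defined like $T$, with $\sigma_g(M_l)$ in place of $M(\tau_g)$.

\begin{claim}\label{claim:upper}
$\pr(T_l)\le4\log K+(6-2\beta)\log r_l+4\log k_l$.
\end{claim}

\noindent{\it Proof of Claim \ref{claim:upper}}:
Let $I$ and $J$ be the sets of nonzero rows and columns of $M_l$. Automorphisms preserve supports and ranks. So for every $g$, the matrix $\sigma_g(M_l)$ vanishes outside $I\times J$, and on $I\times J$ we can write
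\[
\sigma_g(M_l)_{ij}=\sum_{a=1}^{k_l}U^g_{ia}V^g_{ja}.
\]
Take three wires: one indexed by $i\in I$ from $A$ to $P$, one indexed by $j\in J$ from $B$ to $Q$, and one indexed by $(g,a)$ from $P$ to $Q$. Their total price is at most $2(3-\beta)\log r_l+4\log(Kk_l)$. At $P$ and $Q$, respectively, apply the maps
\[
e_i\otimes e_{(g,a)}\mapsto U^g_{ia}\,e_i\otimes e_g,\qquad
e_j\otimes e_{(g,a)}\mapsto V^g_{ja}\,e_j\otimes e_g .
\]
At $A$ and $B$, apply the coordinate inclusions into $\F^n$. The result is $T_l$. \hfill$\square$

\medskip
Apply (P4) with $\delta=6+2\beta$. The two claims give
\[
K^{4/\delta}\,n^{(8-113/\sqrt{\log q})/\delta}\le K^{4/\delta}\sum_lr_l^{(6-2\beta)/\delta}k_l^{4/\delta}.
\]
Cancel $K^{4/\delta}$ and use $113/\delta<19$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $q$ with $20/\sqrt{\log q}\le\epsilon$. Suppose that $\vary^TM(\tau)\varx$ has a $(\beta,c)$-separable circuit of size $s$, for constants $c$ and $0\le\beta<1$. Lemma \ref{lem:blocks} gives blocks with $k_l\le4cr_l^\beta$. The $l$-th summand in Theorem \ref{thm:blocks} is then $O(r_l)$, so
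\[
n^{\frac4{3+\beta}-\frac{19}{\sqrt{\log q}}}=O(s\log s).
\]
Therefore $s=\Omega(n^{4/(3+\beta)-\epsilon})$. Planar circuits are the case $\beta=1/2$, and formulas are the case $\beta=0$.
\end{proof}

\subsection{Lower Bounds over Arbitrary Fields}

Without conjugates, we price a single matrix. For $w>0$, let $A,A'=(0,\pm\frac12)$ and $B,B'=(w,\pm\frac12)$, and define
\[
C_M=\sum_{i,j}M_{ij}\;e_i^A\otimes e_i^{A'}\otimes e_j^B\otimes e_j^{B'} .
\]
We use the following value, which extends a result of OpenAI for character tables.

\begin{theorem}[Tomar {\cite[Theorem 4.2]{Tom26}}]\label{thm:rect}
Over an algebraically closed field, the function $\pr$ of Theorem \ref{thm:price} can be chosen so that
\[
\pr(C_M)=\big(1+\sqrt{1+w^2}\big)m
\]
whenever $M$ is a Kronecker product of $m$ invertible $2\times2$ matrices with no zero entry.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:allfields}]
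We route a rank factorization through two auxiliary sites, as in \cite[Lemma 5.2]{Raz26}. Let $P=(p,0)$ and $Q=(w-p,0)$, where $0\le p<w/2$. If $M'$ is an $(r,k)$-block, then
\[
C_{M'}\le\Delta_{\{A,A',P\}}(r)\otimes\Delta_{\{P,Q\}}(k)\otimes\Delta_{\{B,B',Q\}}(r).
\]
To see this, index the outer two tensors by the nonzero rows and columns of $M'$, and write $M'_{ij}=\sum_{a\le k}U_{ia}V_{ja}$. Then apply $e_i\otimes e_a\mapsto U_{ia}$ at $P$ and $e_j\otimes e_a\mapsto V_{ja}$ at $Q$. It follows that
\begin{equation}\label{eq:steiner}
\pr(C_{M'})\le\big(1+\sqrt{1+4p^2}\big)\log r+(w-2p)\log k .
\end{equation}

For a planar circuit of size $s$, take $w=\sqrt3$ and $p=1/(2\sqrt3)$. The blocks of Lemma \ref{lem:blocks} have rank $O(\sqrt{r_l})$, so \eqref{eq:steiner} gives
\[
\pr(C_{M_l})\le\Big(1+\frac2{\sqrt3}+\frac1{\sqrt3}\Big)\log r_l+O(1)=(1+\sqrt3)\log r_l+O(1).
\]
The rectangle has $\delta=1+\sqrt3$, and $\pr(C_M)=3\log n$ by Theorem \ref{thm:rect}. By (P4),
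\[
n^{3(\sqrt3-1)/2}=n^{3/(1+\sqrt3)}=O\Big(\sum_lr_l\Big)=O(s\log s).
\]
For a formula, take $w=1$ and $p=0$. Then $\delta=2$ and $\pr(C_{M_l})\le2\log r_l+O(1)$, so $n^{(1+\sqrt2)/2}=O(s\log s)$.

For $\F_2$ we descend from $\F_4=\F_2(\omega)$, as in \cite{Tom26}. Write
\[
M=\begin{pmatrix}1&1\\1&\omega\end{pmatrix}^{\otimes m}=M^{(0)}+\omega M^{(1)}
\]
with $M^{(0)}$ and $M^{(1)}$ over $\F_2$, and take the block-diagonal matrix $M^{(0)}\oplus M^{(1)}$. A circuit for its form gives circuits for the forms of $M^{(0)}$ and $M^{(1)}$ by setting variables to zero. One more gate combines two such copies into a circuit for the form of $M$. This preserves both planarity and being a formula.
\end{proof}

\subsection{Planar Branching Programs and Separations}

\begin{proof}[Proof of Corollary \ref{cor:models}]
A planar algebraic branching program with $s$ vertices yields a planar circuit of size $O(s)$ \cite[Section 3.3]{RS25}. This gives the first item.

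A depth-two linear circuit with $s$ wires writes $M=\sum_lu_lv_l^T$, where the vectors have $O(s)$ nonzero entries in total. Then $\sum_l(\vary^Tu_l)(v_l^T\varx)$ is a formula of size $O(s)$, which gives the second item.

By \eqref{eq:matrix}, $M(\tau)$ is a Kronecker product of $m$ matrices of order $q$. Applying the factors one at a time computes $M(\tau)\varx$ with $O(qnm)=O(n\log n)$ gates. The same holds for $G^{\otimes m}$. Over $\F_2$, each operation in $\F_4$ is simulated by a constant number of gates.
\end{proof}

\section{Upper Bounds for Totally Regular Matrices}

The construction uses a random sequence that alternates often between any two sets of indices. Such sequences are a variant of the meanders of Alon and Maass \cite{AM88}.

\begin{lemma}\label{lem:sequence}
Let $n\ge2$ and $L=\lceil32n\ln n\rceil$. There are pairs $(i_t,j_t)\in[n]^2$, for $t\in[L]$, with the following property. For all $I,J\subseteq[n]$ with $|I|=|J|=h$, there are $h$ pairwise disjoint intervals $[t,u]\subseteq[L]$ with $j_t\in J$ and $i_u\in I$.
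\end{lemma}

\begin{proof}
Choose the pairs independently and uniformly. Fix $I$ and $J$ of size $h\ge1$. Scan the sequence, waiting alternately for a position with $j_t\in J$ and for a position with $i_t\in I$. Each position is a success with probability $h/n$, whatever happened earlier. So the number of successes is binomial with mean at least $32h\ln n\ge4h$. By the Chernoff bound, it is less than $2h$ with probability at most $n^{-4h}$. A union bound completes the proof, since $\sum_{h\ge1}n^{2h}n^{-4h}<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Take the sequence of Lemma \ref{lem:sequence}. For scalars $a_t,b_u$, define $M$ by
\[
\vary^TM\varx=\sum_{u=1}^Lb_uy_{i_u}\sum_{t=1}^ua_tx_{j_t}.
\]
Compute the inner sums along one path of gates and the outer sum along a second path. The $u$-th product gate joins the $u$-th positions of the two paths. The graph is a ladder with subdivided rungs and pendant leaves. It is planar and has $O(L)$ gates.

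Since $\F$ is infinite, it suffices to show that each minor of $M$ is a nonzero polynomial in the $a_t$ and $b_u$. Fix a row set $I$ and a column set $J$, both of size $k$. Start with the directed path $1\to2\to\cdots\to L$. For each $j\in J$, add a source with an arc to every $t$ such that $j_t=j$. For each $i\in I$, add a sink with an arc from every $u$ such that $i_u=i$.

Delete fewer than $k$ vertices, and suppose that $h-1$ of them lie on the path. At least $h$ sources and $h$ sinks remain. Lemma \ref{lem:sequence} gives $h$ disjoint intervals for them, and one of these intervals is intact. So some source still reaches some sink. By Menger's theorem, there are $k$ vertex-disjoint paths from the sources to the sinks. They give positions
\[
t_1\le u_1<t_2\le u_2<\cdots<t_k\le u_k
\]
with $\{j_{t_1},\ldots,j_{t_k}\}=J$ and $\{i_{u_1},\ldots,i_{u_k}\}=I$.

By the Cauchy--Binet formula, the coefficient of $\prod_\nu a_{t_\nu}b_{u_\nu}$ in $\det M_{I,J}$ is $\pm\det\Lambda$, where $\Lambda_{\mu\nu}=1$ if $t_\nu\le u_\mu$ and $\Lambda_{\mu\nu}=0$ otherwise. This matrix is triangular with unit diagonal, so the coefficient is $\pm1$.
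\end{proof}

\section{Discussion and Open Problems}

\begin{enumerate}
\item We do not reach the natural goal of an $n^{2-\epsilon}$ planar lower bound for an explicit bilinear form. Kronecker products such as ours cannot reach it. Suppose that $M=M_1\otimes M_2\otimes M_3$ with factors of order $N=n^{1/3}$. Fix the first coordinate of the row index and the second coordinate of the column index. The corresponding part of $\vary^TM\varx$ is the form of $M_3$ evaluated at $2N$ linear forms with $N$ terms each. A grid with crossover gadgets computes it in planar size $O(N^2)$, for a total of $O(n^{4/3})$. Where between $8/7$ and $4/3$ does the planar exponent of $M(\tau)$ lie for large $q$?

\item Theorem \ref{thm:main} needs an element of polynomial degree. Can the exponents $8/7$ and $4/3$ be attained by explicit matrices over $\mathbb{Q}$, or over a fixed finite field?

\item The matrices in Theorem \ref{thm:tight} are not explicit, and their circuits reuse partial sums. Is there an explicit example? Does any totally regular matrix have a {\em formula} of size $O(n\log n)$?
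\end{enumerate}

\end{document}
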